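\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FB}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}{\langle B\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Reflected $G$-BSDEs with Path-Dependent Data: the Skorohod Condition and Generic Regularity of the Exercise Boundary}
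\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reflected BSDEs driven by a $d$-dimensional $G$-Brownian motion, with an It\^o obstacle and with data that are Lipschitz functionals of the path in an integral norm. We prove that the equation is well posed under the classical Skorohod condition, with an explicit absolutely continuous reflection. For rougher data it can have no such solution. We then study the exercise boundary as a subset of path space. For almost every constant added to the running reward, and under every worst-case model, exercise almost surely does not occur at a singular point. Near the regular points the boundary is a Lipschitz hypersurface. No Markov structure and no monotonicity is assumed.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60G40, 35R35

\section{Introduction}
In the reflected BSDE of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ}, an increasing process keeps the solution above an obstacle. By the Skorohod condition, it acts only when the two are in contact. The solution is the price of an American claim, the contact set is the exercise region, and the increasing process gives the early exercise premium.

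If the volatility is only known to lie in a given set, Wiener measure is replaced by Peng's $G$-expectation \cite{P10}, and BSDEs acquire a non-increasing $G$-martingale $K$ (Hu, Ji, Peng and Song \cite{HJPS1,HJPS2}). Li and Peng \cite{LP} added a lower obstacle $S$. The problem they first wrote down asks for a quadruple $(Y,Z,K,L)$ such that
\begin{description}
\item[(1)] $Y_t=\xi+\int_t^Tf_s(Y_s)ds-\int_t^TZ_sdB_s-(K_T-K_t)+(L_T-L_t)$ and $Y_t\geq S_t$;
\item[(2)] $Y\in S_G^2$, $Z\in H_G^2$, and $K$ is a non-increasing $G$-martingale with $K_0=0$, $K_T\in L^2_G$;
\item[(3)] $L$ is continuous and nondecreasing, $L_0=0$, and $\int_0^T(Y_t-S_t)dL_t=0$.
\end{description}
They observed that $K$ and $L$ are not unique. They therefore merged them into $A=L-K$, required $-\int(Y-S)dA$ to be a $G$-martingale, and proved that this problem is well posed. Second order reflected BSDEs \cite{MPZ} also have a single increasing process, and the associated stopping problems are treated in \cite{ETZ,NZ}. These works determine the price. They do not decide whether (1)--(3) can be solved, and they do not describe the exercise region.

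For Markovian problems the second question belongs to free boundary theory. Caffarelli \cite{C77} divided the free boundary into regular and singular points; see also \cite{CPS}. Convex fully nonlinear operators were studied by Lee \cite{Lee}, by Figalli and Shahgholian \cite{FS} under a thickness condition at all scales, and by Audrito and Kukuljan \cite{AK} for solutions that are monotone in time. Singular points do occur, and Schaeffer \cite{Sch} conjectured that they are generically absent. For the Laplacian this was proved in low dimensions by Monneau \cite{Mon}, by Figalli, Ros-Oton and Serra \cite{FRS}, and by Kim \cite{Kim}. The fully nonlinear parabolic question is raised in \cite{AK}.

Less is known when the claim depends on the path. American Asian options with known volatility lead to a linear Kolmogorov operator in finitely many variables. For this operator the optimal regularity of solutions is due to \cite{FNPP}, and the free boundary was studied recently by Bowman \cite{Bow}, Nystr\"om \cite{Nys}, and Jeon, Kim and Oh \cite{JKO}. De Angelis and Stabile \cite{DS} obtain Lipschitz boundaries by probabilistic arguments under monotonicity assumptions. Bolli and Ferrari \cite{BF} prove smooth fit for linear problems in infinite dimensions.

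We answer both questions for path-dependent data under volatility uncertainty, in every dimension. The obstacle is an It\^o process, and the data are Lipschitz for a norm such as $|\omega(T)|+\|\omega\|_{L^p}$ with $1\le p<2$.
\begin{description}
\item[(a)] Problem (1)--(3) has exactly one solution with $dL/dt\in M_G^1$. The density is explicit, and the penalization scheme of \cite{LP} converges term by term (Theorem \ref{thA}). Without either of the two assumptions, (1)--(3) may have no solution at all (Examples \ref{ex1} and \ref{ex2}).
\item[(b)] Where waiting has a strictly positive cost, the boundary of the exercise region in path space splits into regular and singular points. The regular part is open and is a Lipschitz hypersurface in the path variable (Theorem \ref{thB}).
\item[(c)] For almost every constant added to the running reward, the exercise point is almost surely not singular, under every worst-case model (Theorem \ref{thC}).
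\end{description}
Statement (c) is a probabilistic form of generic regularity. It does not say that the singular set is empty, but that the holder of the option never exercises there. To our knowledge it is new even for Markovian stopping of ordinary Brownian motion, when the solution is not monotone in time.

The starting point is that, over a time $r^2$, the shape of the path affects the value only by $o(r^2)$. Blow-ups therefore solve a finite-dimensional obstacle problem, and we can adapt the perturbation method of \cite{C89} and the free boundary arguments of \cite{C77,Lee,FS}. For (a), the missing dominated convergence theorem is replaced by a bound on the time spent near the free boundary, uniform over all models. For (c), we show that raising the reward by $\delta$ raises the value at a singular point by much more than $\delta^2$. The price is convex in $\delta$, so this can affect it only at a null set of levels.

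Our assumptions are stronger than those needed in \cite{LP} for existence. The data are bounded, the generator does not depend on $Z$ (nor on $Y$ in (c)), and the running maximum is not an admissible functional.

Section 2 collects known results. Section 3 states the assumptions and proves the a priori estimates. Section 4 establishes the convergence of the penalty term, and Section 5 deduces (a). Sections 6 and 7 prove (b) and (c). The Appendix treats global solutions of the limiting obstacle problem.

\section{Preliminaries}
\subsection{$G$-expectation}
Let $B$ be the canonical process on $\Omega=C_0([0,T];\R^d)$, and write $\beta^*_s=\max_{u\le s}|\beta_u|$ for a path $\beta$. Let $\mathcal A$ be a compact convex set of symmetric matrices with $\underline\sigma^2I\le a\le\bar\sigma^2I$ for all $a\in\mathcal A$, where $\underline\sigma>0$. Put $G(M)=\frac12\max_{a\in\mathcal A}\tr(aM)$.

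We denote by $\PP$ the set of laws under which $B$ is a martingale with $d\qv/dt\in\mathcal A$, and set $\E=\sup_{P\in\PP}E_P$. The law with constant covariance $a$ is $P^a$. The subset $\PP_0$ consists of the laws for which $d\qv/dt$ equals, on each interval $[t_i,t_{i+1})$ of some partition, a continuous function of $(B_{t_1},\dots,B_{t_i})$. The spaces $L_G^q$, $M_G^q$, $H_G^q$, $S_G^q$ and the conditional expectations $\E_t$ are those of \cite{P10,LP}.

\begin{theorem}[\cite{DHP,DNS}]\label{rep}
The set $\PP$ is weakly compact. For $\eta\in L_G^1$, the map $P\mapsto E_P[\eta]$ is continuous on $\PP$, and $\E[\eta]=\max_{\PP}E_P[\eta]=\sup_{\PP_0}E_P[\eta]$.
\end{theorem}

\begin{theorem}[\cite{STZ,S11}]\label{dec}
If $\eta\in L_G^q$ for all $q$, then $\E_t[\eta]=\E[\eta]+\int_0^tZdB+K_t$, where $K$ is a continuous non-increasing $G$-martingale, and $Z\in H_G^q$, $K_T\in L^q_G$ for all $q$.
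\end{theorem}

We also use that $\PP$ is stable under conditioning, and that a $G$-martingale is a supermartingale under each $P\in\PP$. If $(Y,Z,K,L)$ solves (1)--(3), then $\int(Y-S)dK$ is a $G$-martingale by \cite[Lemma 3.4]{HJPS1}. Hence $(Y,Z,L-K)$ is the solution of Li and Peng, which is unique by \cite[Theorem 5.1]{LP}. Their proof is the same for every $d$.

\subsection{Uniformly parabolic equations}
Points of $\R\times\R^d$ are written $z=(s,y)$, and $Q_r^+=[0,r^2]\times\{|y|\le r\}$. Our equations run backward in $s$. Let $H(M)=G(M+M_0)+c$ with constant $M_0$ and $c$. Let $\overline{\mathcal S}(O)$ be the class of continuous viscosity solutions of $u_s-G(-D^2u)\le0$ in an open set $O$. We use the following facts (see \cite{W,IS,CKS}).
\begin{description}
\item[(E1)] (Evans--Krylov.) There is $\alpha>0$ such that a viscosity solution of $u_s+H(D^2u)=0$ in $Q_r^+$ satisfies, in $Q^+_{r/2}$,
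\[
|u_s|+|D^2u|+r^\alpha[u]_{2+\alpha}\le C\big(r^{-2}\sup\nolimits_{Q_r^+}|u|+|H(0)|\big),
\]
where $[\cdot]_{2+\alpha}$ is the parabolic H\"older seminorm. An almost everywhere solution with bounded weak derivatives $u_s$, $D^2u$ is a viscosity solution.
\item[(E2)] (Harnack.) If $u\ge0$ solves $u_s+G(D^2u)=0$ on $[0,4r^2)\times\R^d$, then $u(r^2,y)\le C_Nu(0,0)$ for $|y|\le Nr$.
\item[(E3)] (Strong minimum principle.) If $u\in\overline{\mathcal S}(O)$ attains its minimum at $z$, then $u$ is constant on every cylinder $z+Q_r^+\subset O$.
\end{description}

Put $\rho_r=\inf\{s:|B_s|\ge r\}\wedge r^2$ and $C_1=1+d\bar\sigma^2$. For $P\in\PP$ and a stopping time $\rho\le\rho_r$,
\begin{equation}\label{exit}
r^2P(\rho=\rho_r)\le E_P[\rho+|B_\rho|^2]\le C_1E_P[\rho].
\end{equation}
For each $\kappa\in(0,1)$ there are $c_\kappa>0$ and $N_\kappa\geq1$ such that, for all $P\in\PP$,
\begin{equation}\label{supp}
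P(|B_s-y|\le\kappa r,\ B_s^*\le N_\kappa r)\ge c_\kappa\qquad\text{if }\kappa r^2\le s\le r^2/\kappa,\ |y|\le r/\kappa .
\end{equation}
Indeed, by scaling we may take $r=1$. For a bump function $\varphi$, the continuous function $-\E[-\varphi(B_s-y)]$ is positive for $s>0$ by (E3). Doob's inequality then provides $N_\kappa$.

\section{The path-dependent problem and some a priori estimates}
Let $D$ be the space of c\`adl\`ag paths $[0,T]\to\R^d$. Fix $\gamma\in(\frac12,1]$ and a seminorm on $D$ such that $|\eta(T)|\le\|\eta\|\le C\sup|\eta|$ and
\begin{equation}\label{norm}
\|\eta\|\le Ch^\gamma\sup|\eta|\quad\text{whenever $\eta$ vanishes outside an interval }[t,t+h)\subset[0,T).
\end{equation}
The main example is $|\eta(T)|+\|\eta\|_{L^p}$ with $1\le p<2$. On $\Lambda=[0,T]\times D$ we use the pseudometric $\mathbf d((t,\omega),(t',\omega'))=|t-t'|^{1/2}+\|\omega-\omega'\|$. Let $X_t=(t,B_{\cdot\wedge t})$. Our assumptions are the following.
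\begin{description}
\item[(H1)] The functions $\xi:D\to\R$, $f:\Lambda\times\R\to\R$ and $S:\Lambda\to\R$ are bounded and Lipschitz, and $\xi\ge S(T,\cdot)$.
\item[(H2)] There are $\sigma\in H_G^2$ and bounded Lipschitz functions $b$, $g$ on $\Lambda$, with $g$ symmetric matrix valued, such that
\[
S(X_t)=S(X_0)+\int_0^tb(X_s)ds+\int_0^t\tr(g(X_s)d\qv_s)+\int_0^t\sigma_sdB_s .
\]
\end{description}
In (1)--(3) we take $\xi=\xi(B)$, $f_s=f(X_s,\cdot)$ and $S_t=S(X_t)$. It is enough to give the data on stopped paths, since bounded Lipschitz functions can be extended to $\Lambda$. For example, $S_t=\varphi(t,B_t,\int_0^t\psi(s,B_s)ds)$ is admissible if $\varphi\in C_b^3$ and $\psi$ is bounded and Lipschitz.

For $x=(t,\omega)\in\Lambda$ and $\beta\in\Omega$, let
\[
x_s(\beta)=\big(t+s,\ \omega+\beta_{(\cdot-t)^+\wedge s}\big),\qquad x_s=x_s(B),\qquad 0\le s\le T-t .
\]
Write $\zeta(T,\omega)=\xi(\omega)-S(T,\omega)\geq 0$. The penalized value functional $w^n$ is defined by
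\begin{equation}\label{pen}
w^n(x)=\E[\zeta(x_{T-t})+R^n_{T-t}],\qquad R^n_s=\int_0^s(F^n+\ell^n)(x_u)du+\int_0^s\tr(g(x_u)d\qv_u),
\end{equation}
where $F^n=f(\cdot,S+w^n)+b$ and $\ell^n=n(w^n)^-$. Picard iteration gives a unique bounded uniformly continuous solution. By the tower property, $M^n_s=w^n(x_s)+R^n_s$ is a continuous $G$-martingale. It is a supermartingale under every $P\in\PP$, and a martingale under a maximizer $P_x^n$ in \eqref{pen}.

Fix a bound $C_0$ for $|f+b|+|\tr(ga)|$, $a\in\mathcal A$. The letters $C$ and $c$ denote positive constants whose values may change.

\begin{lemma}\label{lempen}
We have $0\le\ell^n\le C_0$. There is a bounded Lipschitz function $w\ge0$ on $\Lambda$ with $0\le w-w^n\le C/n$.
\end{lemma}
\begin{proof}
Let $\rho\le T-t$ be the first time at which $w^n(x_s)\ge-C_0/n$. Before $\rho$ we have $\ell^n>C_0$, so $R^n_\rho\ge0$ and $w^n(x)\ge E_P[M^n_\rho]\ge-C_0/n$. This bounds $\ell^n$, and hence $w^n$.

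Let $x'=(t,\omega')$ with $\|\omega-\omega'\|\le\delta$, and put $\Delta_s=w^n(x_s)-w^n(x'_s)$. Until the first time $\rho$ at which $\Delta_s\le0$ or $s=T-t$, we have $\ell^n(x_s)\le\ell^n(x'_s)$. Optional stopping under $P^n_x$ gives $\Delta_0\le C\delta+CE\int_0^\rho\Delta_sds$. Taking the supremum over such pairs and applying Gronwall's lemma, we obtain $\Delta_0\le C\delta$. Then $w^n(x)=\E[M_h^n]$ yields $|w^n(t,\omega)-w^n(t+h,\omega)|\le C\sqrt h$.

Finally, let $\Delta_s=(w^m-w^n)(x_s)$. While $\Delta_s>C_0/n$ we have $w^m(x_s)>0$, so $\ell^m(x_s)=0$. The same argument under $P_x^m$ gives $w^m-w^n\le C/n$ for all $m,n$. The assertions follow.
\end{proof}

Put $F=f(\cdot,S+w)+b$ and
\begin{equation}\label{lam}
\lambda=-F-2G(g),\qquad R_s=\int_0^sF(x_u)du+\int_0^s\tr(g(x_u)d\qv_u).
\end{equation}
Then $dR_s\le-\lambda(x_s)ds$. We think of $\lambda$ as the cost of waiting under the most favourable volatility. Let $\tau_\eps=\inf\{s:w(x_s)\le\eps\}\wedge(T-t)$. For large $n$ we have $\ell^n(x_s)=0$ before $\tau_\eps$. Hence Lemma \ref{lempen} and the properties of $M^n$ give:
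\begin{description}
\item[(P1)] $w(x_s)+R_s$ is a supermartingale under every $P\in\PP$;
\item[(P2)] for all $x$ and $\eps>0$ there is $P\in\PP$ with $E_P[w(x_\rho)+R_\rho]\ge w(x)-\eps$ for all stopping times $\rho\le\tau_\eps$;
\item[(P3)] $|w(x)-\E[w(x_h)]|\le2C_0h$.
\end{description}
By (P1) and (P2),
\begin{equation}\label{stop}
w(x)=\sup_{P\in\PP}\ \sup_{\tau\le T-t}E_P\big[\zeta(x_\tau)\one_{\{\tau=T-t\}}+R_\tau\big].
\end{equation}

To compare $w$ with functions of finitely many variables, we define
\[
x\oplus(s,y)=(t+s,\ \omega+y\one_{[t,T]}),\qquad W_x(s,y)=w(x\oplus(s,y)),\qquad 0\le t+s\le T .
\]
By \eqref{norm},
\begin{equation}\label{freeze}
\mathbf d\big(x_s(\beta),x\oplus(s,\beta_s)\big)\le Cs^\gamma\beta_s^*,\qquad
\mathbf d\big((x\oplus z)\oplus z',x\oplus(z+z')\big)\le C|s|^\gamma|y'| .
\end{equation}
For times of order $r^2$ and displacements of order $r$, both errors are $O(r^{1+2\gamma})=o(r^2)$. Applying (P3) at $x\oplus(s,y)$, we also obtain
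\begin{equation}\label{heat}
|W_x(s,y)-\E[W_x(h,y+B_{h-s})]|\le C(|s|+|h|),\qquad s\le h .
\end{equation}
In the next three lemmas $x=(t,\omega)$ with $t\le T'<T$, and $r_0=\frac12\sqrt{T-T'}$. The constants may depend on $T'$ but not on $x$.

\begin{lemma}\label{growth}
We have $W_x(s,y)\le C(w(x)+|s|+|y|^2)$.
\end{lemma}
\begin{proof}
Fix $\eps>0$. Let $\Theta<\infty$ be the supremum of $W_x(s,y)/r^2$, where $r^2=\eps+w(x)+|s|+|y|^2$. If $r>r_0$, this ratio is at most $C$.

Let $r\le r_0$. Applying (E2) to $\E[W_x(4r^2,y'+B_{4r^2-s'})]$ and using \eqref{heat}, we get $W_x(r^2,y')\le C_Nr^2$ for $|y'|\le Nr$. Now use \eqref{heat} with $h=r^2$, and write $U=y+B_{r^2-s}$. Then
\[
W_x(s,y)\le(C+C_N)r^2+\Theta\,\E\big[(2r^2+|U|^2)\one_{\{|U|>Nr\}}\big].
\]
For $N$ large, depending only on $d$ and $\bar\sigma$, the last expectation is at most $r^2/2$. Hence $\Theta\le C+\Theta/2$, and we let $\eps\to0$.
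\end{proof}

\begin{lemma}\label{grad}
If $w(x)\le r^2\le r_0^2$, then $W_x(0,\cdot)$ has a gradient $p(x)$ at $0$, $|p(x)|\le Cr$, and
\begin{equation}\label{c1}
|W_x(s,y)-w(x)-p(x)\cdot y|\le Cr^{1/2}(\sqrt s+|y|)^{3/2}\quad\text{on }Q_r^+ .
\end{equation}
\end{lemma}
\begin{proof}
Let $h_k=\theta^kr$ with $\theta\le\frac12$. We construct affine functions $\pi_k(y)$, starting from $\pi_0=0$, and put $e_k=\sup_{Q^+_{h_k}}|W_x-\pi_k|$. By Lemma \ref{growth}, $e_0\le Cr^2$.

By \eqref{heat}, $W_x$ is within $Ch_k^2$ of a solution $u$ of $u_s+G(D^2u)=0$ on $Q^+_{h_k}$. Let $\pi_{k+1}$ be the affine Taylor polynomial of $u(0,\cdot)$ at $0$. Applying (E1) to $u-\pi_k$ gives $e_{k+1}\le C\theta^2e_k+Ch_k^2$. Choose $\theta$ with $C\theta^2\le\frac12\theta^{3/2}$. By induction, $e_k\le Cr^{1/2}h_k^{3/2}$. So consecutive slopes differ by at most $C(rh_k)^{1/2}$, and their limit $p(x)$ satisfies \eqref{c1}.
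\end{proof}

\begin{lemma}\label{nondeg}
Let $x\in\overline{\{w>0\}}$ and $\lambda(x)\ge\delta>0$. Then $\max_{Q_r^+}W_x\ge c\,\delta r^2$ for all $r\le r(\delta,T')$, where $c=c(d,\bar\sigma)$.
\end{lemma}
\begin{proof}
By continuity we may assume that $w(x)>0$. Let $m$ be the maximum and let $2\eps<w(x)$. Use (P2) with $\rho=\rho_r\wedge\tau_\eps$. For small $r$ we have $R_\rho\le-\delta\rho/2$. By \eqref{freeze} and \eqref{exit},
\[
0<w(x)-2\eps\le\big(C_1r^{-2}(m+Cr^{1+2\gamma})-\delta/2\big)E_P[\rho].
\]
Since $\gamma>\frac12$, the claim follows.
\end{proof}

\section{Convergence of the penalty term}
We shall show that $\ell^n$ converges to $\ell:=\lambda^+\one_{\{w=0\}}$. The limit is discontinuous, so we must bound the time spent near its discontinuities uniformly in $P$. Call $x$ \emph{$r$-active} if $w(x_s(\beta))>0$ for some $s\le r^2$ and some $\beta\in\Omega$ with $\beta^*_s\le r$. This is an open condition. For fixed $\delta>0$, the Borel sets
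\[
\NN_r=\{x=(t,\omega):\ t\le T-\delta+r,\ \ \lambda(x)\ge\delta-\sqrt r,\ \ w(x)\le r^2,\ \ x\text{ is $r$-active}\}
\]
increase with $r$. The next lemma is a probabilistic version of the classical porosity of free boundaries.

\begin{lemma}\label{occ}
There are $C,\theta>0$, depending on $\delta$, such that $\E[\int_0^T\one_{\NN_r}(X_t)dt]\le Cr^\theta$ for small $r$.
\end{lemma}
\begin{proof}
Let $x\in\NN_r$. Apply Lemma \ref{nondeg} at a point $x_s(\beta)$ where $w>0$, and use \eqref{freeze}. We find $z_0=(s_0,y_0)$ with $0\le s_0\le2r^2$, $|y_0|\le2r$ and $W_x(z_0)\ge4cr^2$. By Lemmas \ref{growth} and \ref{grad} there is $\kappa>0$, independent of $x$ and $r$, such that $2cr^2\le W_x\le Cr^2$ on $z_0+Q^+_{\kappa r}$.

Let $s-s_0\in[\kappa^2r^2/2,\kappa^2r^2]$. By \eqref{supp} and \eqref{freeze}, the event
\[
cr^2\le w(x_s)\le Cr^2,\qquad|\lambda(x_s)-\lambda(x)|\le Cr
\]
has probability bounded below, uniformly in $P\in\PP$. For a large constant $J$ and all small $r$, this event implies $x_s\in\NN_{Jr}\setminus\NN_{r/J}$.

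Fix $P$ and put $\phi(r)=E_P\int_0^T\one_{\NN_r}(X_t)dt$. Condition at time $t$, and integrate over $t$ and over $s\in[0,3r^2]$. This gives
\[
c\,\phi(r/J)\le c\,\phi(r)\le\phi(Jr)-\phi(r/J).
\]
Thus $\phi(r/J)\le(1+c)^{-1}\phi(Jr)$, with $c$ independent of $P$. Iteration proves the lemma.
\end{proof}

\begin{lemma}\label{conv}
For every $q\ge1$ we have $\E[\int_0^T|\ell^n-\ell|^q(X_t)dt]\to0$. In particular $\ell(X)\in M_G^q$.
\end{lemma}
\begin{proof}
Fix $\delta$ and a small $r$, and let $t\le T-\delta$. Below, $\eps_n$ denotes quantities that tend to $0$ uniformly in $x$. Integration by parts gives, for a stopping time $\rho\le T-t$,
\[
nw^n(x)=ne^{-n\rho}w^n(x_\rho)+\int_0^\rho ne^{-ns}\Big[\big(F^n+n(w^n)^+\big)(x_s)ds+\tr(g(x_s)d\qv_s)-dM^n_s\Big].
\]
First take $\rho=\delta$, and take expectations under $P^a$, where $\tr(g(x)a)=2G(g(x))$. Since $M^n$ is a supermartingale and $nw^n\ge-C_0$, we get $nw^n(x)\ge-\lambda(x)-\eps_n$. Hence $\ell^n(x)\le\lambda^+(x)+\eps_n$.

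Next suppose that $x$ is not $r$-active. Then $w^n(x_s)\le w(x_s)=0$ up to $\rho=\rho_r$. Take expectations under $P^n_x$. Since $\E[e^{-n\rho_r}]\to0$, we get $nw^n(x)\le-\lambda(x)+\eps_n$. So $|\ell^n-\ell|(x)\le\eps_n$ in this case.

If $x$ is $r$-active and $x\notin\NN_r$, there are two possibilities. Either $w(x)>r^2$, and then $\ell^n(x)=\ell(x)=0$ for large $n$. Or $\lambda(x)<\delta$, and then both numbers lie in $[0,\delta+\eps_n]$. Since $\ell^n$ and $\ell$ are bounded, Lemma \ref{occ} yields
\[
\limsup_n\E\Big[\int_0^T|\ell^n-\ell|^q(X_t)dt\Big]\le C\delta+C_\delta r^\theta .
\]
Let $r\to0$ and then $\delta\to0$.
\end{proof}

\section{Existence and uniqueness under the Skorohod condition}
Let $(Y^n,Z^n,K^n)$ solve the penalized $G$-BSDE of \cite{LP}. This is the equation in (1) with $L$ replaced by $L^n_t=n\int_0^t(Y^n_s-S_s)^-ds$.

\begin{theorem}\label{thA}
Assume (H1) and (H2). Problem (1)--(3) has a unique solution such that $L$ is absolutely continuous with density in $M_G^1$. It satisfies $Y_t=S_t+w(X_t)$ and
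\[
L_t=\int_0^t\lambda^+(X_s)\one_{\{Y_s=S_s\}}ds,\qquad Y_t=\E_t\Big[\xi+\int_t^Tf_s(Y_s)ds+L_T-L_t\Big].
\]
For every $q\ge2$, $Y^n\to Y$, $K^n\to K$ and $L^n\to L$ in the norm of $S_G^q$, and $Z^n\to Z$ in $H_G^q$.
\end{theorem}
\begin{proof}
\emph{Existence.} By \eqref{pen} and (H2), $S_t+w^n(X_t)+\int_0^t(F^n-b+\ell^n)(X_s)ds$ is a bounded $G$-martingale. Theorem \ref{dec} and uniqueness for $G$-BSDEs show that $Y^n=S+w^n(X)$.

Define $Y$ and $L$ as in the statement. By Lemmas \ref{lempen} and \ref{conv}, $Y^n\to Y$ and $L^n\to L$. Hence $Y+\int f(Y)ds+L$ is a bounded $G$-martingale. Theorem \ref{dec} provides $Z$ and $K$, and (1)--(3) hold. The convergence of $Z^n$ follows from that of $Y^n$ by the a priori estimate \cite[Proposition 3.2]{LP}. The equation then gives $K^n\to K$.

\emph{Uniqueness.} By Section 2.1, two solutions have the same $Y$, $Z$ and $L-K$. So $K'-K=\int\eta\,ds$ with $\eta\in M_G^1$. For $d=1$, Song \cite{S16} proved that this forces $\eta=0$. We adapt his argument to general $d$.

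Since $dK\le-\eta^+ds$, the process $U=-\int\eta^+ds$ is a $G$-martingale. Fix $P\in\PP_0$, with covariance $\alpha_t$, and fix $\vartheta\in(0,1)$. Divide each interval of the partition of $P$ into $m$ equal cells $[u,u'')$, and put $u'=u+\vartheta(u''-u)$. Consider
\[
\Xi=\sum_{\rm cells}\Big(U_{u'}-U_u-\big|\qv_{u''}-\qv_{u'}-(u''-u')\alpha_u\big|\Big)\le0 .
\]
Backward conditioning gives $\E[\Xi]=0$. So $\Xi=0$ almost surely under some $P_{m,\vartheta}\in\PP$.

Let $I_m$ be the union of the intervals $[u,u')$. Then $\E[|\int_0^T\eta^+(\one_{I_m}-\vartheta)ds|]\to0$ as $m\to\infty$, because this is true for step processes. Hence $E_{P_{m,\vartheta}}[U_T]\to0$. Moreover $|\qv_t-\int_0^t\alpha\,ds|\le C(\vartheta+1/m)$ under $P_{m,\vartheta}$. Along a diagonal sequence with $\vartheta\to0$, these laws therefore converge to $P$, and we get $E_P[U_T]=0$. Theorem \ref{rep} gives $\eta^+=0$. By symmetry $\eta^-=0$.
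\end{proof}

The next two examples satisfy the assumptions of \cite{LP}. In both, (1)--(3) has no solution, whether or not $L$ is absolutely continuous. So the Skorohod condition cannot be kept in the generality of \cite{LP}. We assume that $\underline\sigma<\bar\sigma$ and $\mathcal A=\{a:\underline\sigma^2I\le a\le\bar\sigma^2I\}$.

\begin{example}[A rough obstacle]\label{ex1}\rm
Let $d=2$, $\alpha=1-\underline\sigma^2/\bar\sigma^2$, $f=0$, $S_t=-2|B_t|^\alpha$ and $\xi=-|B_T|^\alpha$. A computation shows that $G(D^2(-|y|^\alpha))=0$ for $y\ne0$. Suppose that (1)--(3) has a solution.

Choose a smooth $\psi$ that equals $-|y|^\alpha-3\eps^\alpha$ for $|y|\ge\eps$ and takes values in $[-4\eps^\alpha,-3\eps^\alpha]$ elsewhere. Then $\psi(B_T)\le\xi$, and $-G(D^2\psi(B))\le n(\psi(B)-S)^-$ for large $n$. It\^o's formula and the comparison theorem of \cite{HJPS2} give $Y\ge\psi(B)$. Letting $\eps\to0$, we get $Y-S\ge|B|^\alpha$, so $L$ grows only when $B=0$.

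Under $P\in\PP_0$ the planar process $B$ never returns to $0$, so $L_T=0$ almost surely. Since $L_T\in L_G^1$ by (1), Theorem \ref{rep} gives $L=0$. Hence $Y_0=\E[\xi]<0=S_0$, a contradiction.
\end{example}

\begin{example}[A rough terminal value]\label{ex2}\rm
Let $d=1$ and write $\mathcal A=[m-c,m+c]$. Put $U_t=\qv_t-mt$, $f=-c$, $S=0$ and $\xi=U_T^+$. The solution of Li and Peng is $Y=U^+$, $Z=0$, $A_t=ct-U_t^+$, because $-\int YdA=\int U^+(d\qv-\bar\sigma^2dt)$. Suppose that $A=L-K$ as in (1)--(3).

If the variance is $m+c$ up to time $\eps$ and $m$ afterwards, then $Y>0$ on $(0,T]$ and $L_T=0$. Letting $\eps\to0$ gives $E_{P^m}[L_T]=0$.

Now let $h=T/(2n)$. By backward conditioning, the nonpositive variable
\[
-|U_{2h}+2ch|+\sum_{k=1}^{n-1}\big(K_{(2k+1)h}-K_{2kh}-|U_{(2k+2)h}-U_{2kh}|\big)
\]
has zero $G$-expectation. So it vanishes under some $P_n\in\PP$. Under $P_n$ we have $-3ch\le U\le-ch$ on $[2h,T]$. Hence $dL=c\,dt$ on each $[2kh,(2k+1)h]$ with $k\geq1$, and $L_T\ge(n-1)ch$. Since $P_n\to P^m$, we obtain $E_{P^m}[L_T]\ge cT/2$, a contradiction.
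\end{example}

\section{Blow-ups and regular points of the free boundary}
The exercise region is $\{w=0\}$. We study the nondegenerate part of its boundary,
\[
\FB=\{x=(t,\omega)\in\partial\{w>0\}:\ 0<t<T,\ \lambda(x)>0\}.
\]
Put $W_{x,r}(s,y)=r^{-2}W_x(r^2s,ry)$. Fix $x^0=(t_0,\omega_0)\in\FB$, and let
\[
H(M)=G(M+2g(x^0))+F(x^0),\qquad\lambda_0=\lambda(x^0)=-H(0)>0 .
\]
Let $\GG$ be the class of continuous $V:\R\times\R^d\to[0,\infty)$ such that, in the viscosity sense,
\begin{equation}\label{glob}
V_s+H(D^2V)\le0\ \text{ everywhere},\qquad V_s+H(D^2V)=0\ \text{ in }\{V>0\},
\end{equation}
and such that, with the constant of Lemma \ref{growth} for a fixed $T'\in(t_0,T)$,
\begin{equation}\label{globgr}
V(z')\le C\big(V(z)+|s-s'|+|y-y'|^2\big)\quad\text{for all }z,z' .
\end{equation}
For $|\nu|=1$, the \emph{half-space solution} is $h_\nu(y)=\frac12k_\nu((y\cdot\nu)^+)^2$, where $k_\nu>0$ solves $H(k_\nu\nu\otimes\nu)=0$.

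\begin{lemma}\label{comp}
Let $x^j\in\FB$, $x^j\to x^0$ and $r_j\to0$. Along a subsequence, $W_{x^j,r_j}$ converges locally uniformly to some $V\in\GG$ with $0\in\partial\{V>0\}$. If moreover $(s_j,y_j)\to z$ and $\mathbf d(\tilde x^j,x^j\oplus(r_j^2s_j,r_jy_j))=o(r_j^2)$, then $p(\tilde x^j)/r_j\to\nabla V(z)$.
\end{lemma}
\begin{proof}
Write $r=r_j$ and $W_j=W_{x^j,r}$. By Lemma \ref{growth}, the $W_j$ are locally bounded. By Lemma \ref{grad} and \eqref{freeze}, $|W_j(z+z')-W_j(z)|\le C(\sqrt{s'}+|y'|)+o(1)$ for bounded $z$ and $z'\in Q_1^+$. So a subsequence converges locally uniformly. Lemma \ref{growth} gives \eqref{globgr}, and Lemma \ref{nondeg} gives $0\in\partial\{V>0\}$. Passing to the limit in \eqref{c1} at $\tilde x^j$ proves the statement on gradients.

Let a smooth $\varphi$ touch $V$ from above at $z$, with $V(z)>0$, and suppose that $\varphi_s+H(D^2\varphi)<0$ at $z$. Choose $\kappa,\eta>0$ such that $0<V\le\varphi$ and $\varphi_s+H(D^2\varphi)\le-2\eta$ on $z+Q_\kappa^+$. Let $x=x^j\oplus(r^2s,ry)$ and $\rho=\rho_{\kappa r}$. By \eqref{freeze}, uniformly for $u\le\rho$,
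\[
w(x_u)=r^2V\big(z+(u/r^2,B_u/r)\big)+o(r^2).
\]
Hence $\rho\le\tau_\eps$ for $\eps=r^3$. Now (P2) and It\^o's formula give $r^2\varphi(z)-o(r^2)\le r^2\varphi(z)-\eta E_P[\rho]$. This contradicts \eqref{exit}. The inequality in \eqref{glob} follows in the same way from (P1), under the law $P^a$ for which $a$ attains the maximum in $H(D^2\varphi(z))$.
\end{proof}

\begin{definition}
A blow-up at $x^0$ is a locally uniform limit of $W_{x^0,r_j}$ with $r_j\to0$. The point $x^0\in\FB$ is regular if some blow-up is a half-space solution, and singular otherwise.
\end{definition}

The next lemma is a probabilistic form of Caffarelli's directional monotonicity argument. It allows small perturbations of the whole history. We write $x+\chi=(t,\omega+\chi)$ for $\chi\in D$.

\begin{lemma}\label{mono}
Suppose that $W_{x^0,r_j}\to h_\nu$, and let $\eta\in(0,1)$. For $r=r_j$ with $j$ large, $w(x+k\chi)\ge w(x)$ whenever
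\[
|t-t_0|\le r^2,\qquad\|\omega-\omega_0\|\le r^3,\qquad0<k\le r^2,\qquad\|\chi-v\one_{[t_0,T]}\|\le r^2
\]
for some unit vector $v$ with $v\cdot\nu\ge\eta$.
\end{lemma}
\begin{proof}
Put $\Delta(x)=(w(x+k\chi)-w(x))/k$. For $s\le\rho_r$, the point $x_s$ is within $o(r^2)$ of $x^0\oplus(t+s-t_0,B_s)$. Also $\|\chi-v\one_{[t+s,T]}\|\le Cr^{2\gamma}=o(r)$. Since $\nabla h_\nu\cdot v\ge\eta h_\nu$ on the unit ball, Lemma \ref{comp} and \eqref{c1} give
\begin{equation}\label{alm}
\Delta(x_s)\ge p(x_s)\cdot v-o(r)\ge\frac\eta rw(x_s)-o(r),\qquad s\le\rho_r ,
\end{equation}
uniformly in $x$, $k$ and $\chi$.

Take $P$ from (P2) at $x$, and let $\rho=\rho_r\wedge\tau_\eps$. Apply (P1) at $x+k\chi$. Since $F$ and $g$ are Lipschitz,
\[
\Delta(x)\ge E_P[\Delta(x_\rho)]-CE_P[\rho]-\eps/k .
\]
On $\{\rho<\rho_r\}$ we have $w(x_\rho)\le\eps$ and $\Delta(x_\rho)\ge-\eps/k$. On $\{\rho=\rho_r\}$ we use \eqref{alm}, and we bound the probability of this event by \eqref{exit}. Finally, (P2) gives $E_P[w(x_\rho)]\ge\frac12\lambda_0E_P[\rho]-\eps$. Altogether,
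\[
\Delta(x)\ge\Big(\frac{\eta\lambda_0}{2r}-\frac{o(1)}r-C\Big)E_P[\rho]-C_{k,r}\,\eps .
\]
The bracket is positive for large $j$. Let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thB}
Assume (H1) and (H2), and let $x^0\in\FB$.
\begin{description}
\item[(i)] If $x^0$ is singular, every blow-up equals $ms+\frac12\Sigma y\cdot y$ for $s\ge0$, where $\Sigma\ge0$ and $m=-H(\Sigma)\ge0$.
\item[(ii)] The regular points form an open subset of $\FB$. If $x^0$ is regular, there is a unit vector $\nu=\nu(x^0)$ such that $W_{x,r}\to h_\nu$ as $r\to0$ and $x\to x^0$ in $\FB$. The map $\nu$ is continuous.
\item[(iii)] Near a regular point $x^0$, write $\omega=\omega_0+\omega'+k\nu\one_{[t_0,T]}$ with $\omega'(T)\cdot\nu=0$. Then, in a neighbourhood of $x^0$ in $\Lambda$,
\[
\{w=0\}=\{k\le\Gamma(t,\omega')\},\qquad|\Gamma(t,\omega')-\Gamma(\bar t,\bar\omega')|\le C\|\omega'-\bar\omega'\|+\eps|t-\bar t|^{1/2}.
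\]
Here $\eps$ can be made arbitrarily small by shrinking the neighbourhood.
\end{description}
\end{theorem}
\begin{proof}
\emph{Step 1.} A blow-up of a blow-up at $x^0$ is again a blow-up at $x^0$. So (i) follows from Proposition \ref{class}(a) and (b). From now on, let $x^0$ be regular.

\emph{Step 2.} Call a function \emph{flat} if it is within $\eps_0$ of some $h_\nu$ on $[-1,1]\times\{|y|\le1\}$. By \eqref{globnd}, we can fix $\eps_0$ so that a flat global solution vanishes on $[0,\frac34]\times\{|y+\nu/2|\le\frac14\}$. We choose $\eps_0$ so that this also holds for the operators attached to points where $\lambda\ge\lambda_0/2$.

We claim that there is $\theta_0>0$ with the following property. If $x\in\FB$, $\mathbf d(x,x^0)\le\theta_0$, $r\le\theta_0$ and $W_{x,r}$ is flat, then $W_{x,\theta r}$ is flat for some $\theta\in[\theta_0,\frac12]$. Otherwise, take counterexamples with $\theta_0=1/j$ and a limit $V$ from Lemma \ref{comp}. This $V$ is flat, so by Proposition \ref{class}(b) one of its blow-ups is a half-space solution. Hence some rescaling $V^\theta$ with $\theta\le\frac12$ is within $\eps_0/2$ of a half-space solution. For large $j$ this is a contradiction.

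Since $x^0$ is regular, there is $\bar r\le\theta_0$ such that $W_{x,\bar r}$ is flat for all $x$ near $x^0$. By iteration, each such $x\in\FB$ is flat along a sequence of scales that starts at $\bar r$ and has consecutive ratios in $[\theta_0,\frac12]$. So $x$ has a flat blow-up, and it is regular by (i). Moreover, every limit $V$ in Lemma \ref{comp} has flat rescalings $V^R$ with arbitrarily large $R$. By Proposition \ref{class}(c), $V=h_{\nu'}$ for some $\nu'$.

Let $h_\nu$ be one blow-up at $x^0$. By Lemma \ref{mono}, $V$ is nondecreasing in every direction $v$ with $v\cdot\nu>0$. Hence $\nu'=\nu$, which proves the convergence in (ii). Letting first $r\to0$ and then $x\to x^0$ gives the continuity of $\nu$.

\emph{Step 3.} Fix one radius $r$ from Lemma \ref{mono}. Near $x^0$, the function $w$ is nondecreasing in $k$. For every small $k_0$, the point $x^0\oplus(0,k_0\nu)$ lies in $\{w>0\}$. By (ii) and Lemma \ref{nondeg}, the point $x^0\oplus(0,-k_0\nu)$ lies outside $\overline{\{w>0\}}$. Thus $\Gamma$ is well defined near $(t_0,0)$ and is continuous at that point. By Lemma \ref{mono}, it is Lipschitz in $\omega'$ with constant $r^{-2}$.

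Let $x$ be the point of the graph over $(t,\omega')$, and let $h=|t-\bar t|^{1/2}$. Suppose that $t,\bar t$ are close to $t_0$ and $\omega'$ is small. By (ii) and Lemma \ref{nondeg}, $w$ is positive at $x\oplus(\bar t-t,\eps h\nu)$ and zero at $x\oplus(\bar t-t,-\eps h\nu)$. Since $\|\nu\one_{[t,T]}-\nu\one_{[t_0,T]}\|\le C|t-t_0|^\gamma$, the Lipschitz bound in $\omega'$ gives $|\Gamma(\bar t,\omega')-\Gamma(t,\omega')|\le2\eps h$.
\end{proof}

\section{Exercise of American options under volatility uncertainty}
In this section $f$ does not depend on $Y$. For $\mu\in\R$, let $w^\mu$, $\lambda^\mu$ and $Y^\mu$ correspond to the running reward $f+\mu$. By \eqref{stop},
\begin{equation}\label{price}
Y_0^\mu=\sup_{P\in\PP}\ \sup_{\tau\le T}E_P\Big[\int_0^\tau(f(X_s)+\mu)ds+S_\tau\one_{\{\tau<T\}}+\xi\one_{\{\tau=T\}}\Big].
\end{equation}
In discounted units, this is the seller's price of an American claim that pays a coupon until it is exercised. The exercise time is $\tau^\mu=\inf\{t:Y^\mu_t=S_t\}\wedge T$. We call $P\in\PP$ a \emph{worst-case model} if $(P,\tau^\mu)$ attains the supremum. Such models exist: by Theorems \ref{rep} and \ref{thA}, some $P$ satisfies $K_T=0$ almost surely.

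\begin{proposition}\label{key}
If $x$ is a singular point for $w^\mu$, then $\lim_{\delta\downarrow0}\delta^{-2}w^{\mu+\delta}(x)=\infty$.
\end{proposition}
\begin{proof}
We absorb $\mu$ into $f$, and write $w=w^\mu$ and $\Delta=w^{\mu+\delta}-w\ge0$. All points below have time coordinate at most some $T'<T$. Constants may depend on $x$ but not on $\delta$.

\emph{Step 1.} In \eqref{stop} we have $\one_{\{\tau=T-t\}}\le\tau/(T-T')$. So the payoff is at most $C\tau$, and it changes by at most $C\|\chi\|\tau$ when $\chi$ is added to the path. Raising the reward adds $\delta\tau$ to it. Hence, at every point $x'$,
\begin{equation}\label{shift}
\Delta(x')\ge c\,\delta\,w(x'),\qquad w^{\mu+\delta}(x')\ge w(x'+\chi)\quad\text{if }\|\chi\|\le c\,\delta .
\end{equation}

\emph{Step 2.} Let $c_*$ and $N$ be the constants of \eqref{supp} for $\kappa=\frac14$. Put $\theta=\min\{c_*,1/(N+1)\}$ and $r_k=\theta^k\bar r$, where $\bar r$ is small. By Theorem \ref{thB}(i) and Lemma \ref{comp}, there are bounded matrices $\Sigma_k\ge0$ such that, with $m_k=-H(\Sigma_k)$,
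\begin{equation}\label{poly}
w(x_s(\beta))=m_ks+\tfrac12\Sigma_k\beta_s\cdot\beta_s+o(r_k^2),\qquad p(x_s(\beta))=\Sigma_k\beta_s+o(r_k).
\end{equation}
The errors are uniform when $s/r_k^2$ and $\beta_s^*/r_k$ stay bounded. Let $e_k$ be a unit eigenvector for the largest eigenvalue $|\Sigma_k|$ of $\Sigma_k$. Define
\[
\mathcal T_k=\big\{x_{r_k^2}(\beta):\ |\beta_{r_k^2}-r_ke_k|\le r_k/4,\ \ \beta^*_{r_k^2}\le(N+1)r_k\big\},\qquad d_k=\inf_{\mathcal T_k}\Delta .
\]
We claim that there are $c_2,J_0>0$ such that
\begin{equation}\label{hopf}
d_k\ge c_2\,\delta\,r_k\quad\text{whenever }r_k\ge J_0\delta .
\end{equation}
Fix $\eta>0$ such that $|\Sigma|<\eta$ implies $-H(\Sigma)\ge\lambda(x)/2$.

Suppose first that $|\Sigma_k|\ge\eta$. By \eqref{poly}, $p(x')\cdot e_k\ge\eta r_k/2$ for $x'\in\mathcal T_k$. By \eqref{shift} and \eqref{c1},
\[
\Delta(x')\ge W_{x'}(0,c\delta e_k)-w(x')\ge c\,\eta\delta r_k/2-Cr_k^{1/2}\delta^{3/2}.
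\]
This gives \eqref{hopf} for this $k$ if $J_0$ is large.

Suppose now that $|\Sigma_k|<\eta$. If $k=0$, then $w\ge c\bar r^2$ on $\mathcal T_0$, and \eqref{shift} gives \eqref{hopf} after decreasing $c_2$. Let $k\ge1$. By \eqref{poly},
\[
w(x_s(\beta))\ge cr_k^2\qquad\text{if }r_k^2\le s\le r_{k-1}^2\text{ and }\beta^*_s\le(N+2)r_{k-1}.
\]
Start from $x'\in\mathcal T_k$, and note that $(N+1)r_k\le r_{k-1}$. Let $\rho$ be the minimum of $r_{k-1}^2-r_k^2$ and the first time at which $|B|=(N+1)r_{k-1}$. Then $\rho\le\tau_\eps$ for small $\eps$. Combining (P2) for $w$ with (P1) for $w^{\mu+\delta}$, we get $\Delta(x')\ge E_P[\Delta(x'_\rho)]-\eps$. By \eqref{supp}, $x'_\rho\in\mathcal T_{k-1}$ with probability at least $c_*$. Hence $d_k\ge c_*d_{k-1}\ge\theta d_{k-1}$, and \eqref{hopf} follows by induction.

\emph{Step 3.} Fix $J\ge J_0$. For small $\delta$, choose $k$ such that $r=r_k$ lies in $[J\delta,J\delta/\theta)$. Let $a\in\mathcal A$ attain the maximum in $H(\Sigma_k)$. By \eqref{poly} and $w\ge0$,
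\[
E_{P^a}[w(x_{r^2})+R_{r^2}]\ge r^2\big(m_k+H(\Sigma_k)\big)-o(r^2)=-o(r^2).
\]
Now apply (P1) to $w^{\mu+\delta}$, and use \eqref{supp} and \eqref{hopf}. We obtain
\[
w^{\mu+\delta}(x)\ge E_{P^a}[\Delta(x_{r^2})]-o(r^2)\ge c_*c_2\,\delta r-o(r^2)\ge(c_*c_2J-o(1))\delta^2 .
\]
Since $J$ is arbitrary, the proposition follows.
\end{proof}

\begin{theorem}\label{thC}
Assume (H1) and (H2), with $f$ independent of $Y$. For Lebesgue almost every $\mu\in\R$ and every worst-case model $P$,
\[
P\big(X_{\tau^\mu}\text{ is a singular point for }w^\mu\big)=0 .
\]
Consequently, $P$-almost surely on $\{0<\tau^\mu<T,\ \lambda^\mu(X_{\tau^\mu})>0\}$, the exercise point is regular, and the exercise region near it has the form given in Theorem \ref{thB}(iii).
\end{theorem}
\begin{proof}
By \eqref{price}, $u(\mu)=Y_0^\mu$ is convex. So it is twice differentiable at almost every $\mu$. Fix such a $\mu$ and a worst-case model $P$, and write $\tau=\tau^\mu$. Use (P1) at level $\mu+\delta$, and use the pair $(P,\tau)$ in \eqref{price} at level $\mu-\delta$. This gives
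\[
u(\mu+\delta)\ge u(\mu)+\delta E_P[\tau]+E_P\big[w^{\mu+\delta}(X_\tau)\one_{\{\tau<T\}}\big],\qquad u(\mu-\delta)\ge u(\mu)-\delta E_P[\tau].
\]
Adding the two inequalities and applying Fatou's lemma, we find
\[
E_P\Big[\liminf_{\delta\downarrow0}\delta^{-2}w^{\mu+\delta}(X_\tau)\one_{\{\tau<T\}}\Big]\le u''(\mu)<\infty .
\]
By Proposition \ref{key}, $X_\tau$ is almost surely not singular. If $0<\tau<T$, then $X_\tau\in\partial\{w^\mu>0\}$, which gives the last assertion.
\end{proof}

\begin{remark}\rm
The exceptional levels cannot be removed. Let $d=1$, and let $\varphi\in C_b^3$ be nonnegative and vanish only at $1$, with $\varphi''(1)>0$. Take $S=0$, $\xi=\varphi(B_T)$ and $f=-G(\varphi''(B))$. At $\mu=0$ we have $Y=\varphi(B)$, and every early exercise takes place at a singular point.

The condition $\lambda^\mu>0$ is also needed. If $S=\xi=0$ and $f=-t$, then $Y_t^\mu=\frac12((\mu-t)^+)^2$ for $0<\mu<T$. Exercise occurs at time $\mu$, where $\lambda^\mu=0$.
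\end{remark}

\appendix
\renewcommand\thesection{Appendix}
\section{ }
\renewcommand\thesection{A}
Here we describe the class $\GG$. The arguments follow \cite{C77,Lee,FS}. We give the proofs because we assume neither monotonicity in time nor thickness at all scales. Convexity in space and time jointly takes their place.

The class $\GG$ is invariant under translations and under the rescalings $V^r(s,y)=r^{-2}V(r^2s,ry)$. If $V(z)=r^2>0$, then by \eqref{globgr} $V$ is comparable to $r^2$ on a two-sided cylinder of radius $cr$ around $z$. By (E1),
\begin{equation}\label{c11}
|V_s|+|D^2V|\le C,\qquad|\nabla V|\le C\sqrt V\qquad\text{in }\{V>0\},
\end{equation}
and $[V]_{2+\alpha}\le Cr^{-\alpha}$ on a cylinder of comparable size. Hence $V$ is Lipschitz in $s$, and $\nabla V$ is continuous and Lipschitz in $y$. The set $\{V\in\GG:V(0)\le1\}$ is compact. Comparison with $c\lambda_0(s+|y|^2)$, where $c=c(d,\bar\sigma)$, gives
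\begin{equation}\label{globnd}
\max_{z+Q_r^+}V\ge c\lambda_0r^2\qquad\text{for }z\in\overline{\{V>0\}},\ r>0 .
\end{equation}

We use two further observations. First, $H$ is a maximum of affine functions, so an average $U$ of translates of $V$ satisfies $U_s+H(D^2U)\le0$. Therefore $U-V\in\overline{\mathcal S}(\{V>0\})$. By passing to the limit, the same holds for $V_s$ and for the spatial derivatives $V_e$ and $V_{ee}$. Second, if $V$ solves the equation in all of $\{s>0\}$, then (E1) on large cylinders shows that $V_s$ and $D^2V$ are constant there.

\begin{lemma}\label{convex}
Every $V\in\GG$ is nondecreasing in $s$ and convex in $(s,y)$.
\end{lemma}
\begin{proof}
Let $-m$ be the infimum of $V_{ee}(z)$ over $V\in\GG$ and $z\in\{V>0\}$, and suppose that $m>0$. By scaling and compactness, it is attained at $z=0$ by some $V$ with $V(0)=1$. By (E3), $V_{ee}=-m$ on the component of $\{V(0,\cdot)>0\}$ that contains $0$. So $k\mapsto V(0,ke)$ is a concave parabola until it reaches zero, which it does with nonzero slope. This contradicts \eqref{c11}. Hence every $V\in\GG$ is convex in $y$.

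Similarly, suppose that $V_s$ attains a negative infimum $-m$ at $0$. By (E3), for small $y$ we have $V(s,y)=V(0,y)-ms$ until this quantity vanishes. At that time $\nabla V=0$, so $\nabla V(0,y)=0$ for small $y$. The equation at $0$ then reads $-m-\lambda_0=0$, which is false.

Finally, fix $z'=(s',y')$. The function $u=V(\cdot+z')+V(\cdot-z')-2V$ is bounded by \eqref{c11}. Suppose that $u(z_j)\to\inf u=-m<0$. If $V(z_j)\to\infty$, the bound on $[V]_{2+\alpha}$ gives $u(z_j)=D^2V(z_j)y'\cdot y'+o(1)$. This contradicts convexity in $y$. Otherwise we translate and pass to a limit, and may assume that $u(0)=-m$. On $\{u=-m\}$ we have $V\ge m/2$. So (E3) applies at each point of this set with a fixed radius, and gives $u=-m$ and $V>0$ on $\{s\ge0\}$. Then $V_s$ and $D^2V$ are constant there. Hence $u=D^2Vy'\cdot y'\ge0$ for $s>|s'|$, a contradiction.
\end{proof}

\begin{lemma}\label{cone}
Let $\mathcal F\subset\GG$ be nonempty, compact and invariant under rescaling. Suppose that its elements do not depend on $s$ and have the same zero set $\mathcal C\neq\R^d$, a convex cone with interior. Then $\mathcal C$ is a half-space.
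\end{lemma}
\begin{proof}
Let $\mathcal C\subset\{y\cdot\nu\le0\}$. If the inclusion is strict, there is $y_0\notin\mathcal C$ with $y_0\cdot\nu=0$. Choose $e$ with $-e$ in the interior of $\mathcal C$, and $k>0$ with $y_0-ke\in\mathcal C$. By convexity and compactness, every $U\in\mathcal F$ satisfies $U_e\ge0$ and $U_e(y_0)\ge U(y_0)/k\ge c$.

Let $\kappa\geq0$ be the infimum of $U_e(y)/(y\cdot\nu)$ over $U\in\mathcal F$ and $y\cdot\nu>0$. In this half-space, $q=U_e-\kappa\,y\cdot\nu$ is nonnegative and belongs to $\overline{\mathcal S}$. It is uniformly Lipschitz, and $q(y_0)\ge c$. Hopf's barrier gives $q\ge c'y\cdot\nu$ on the unit half-ball, with $c'>0$ independent of $U$. By scale invariance this holds in the whole half-space, which contradicts the definition of $\kappa$.
\end{proof}

A convex function that vanishes on a line is constant in the direction of that line. So an element of $\GG$ with zero set $\R\times\{y\cdot\nu\le0\}$ depends only on $y\cdot\nu$, and equals $h_\nu$.

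\begin{proposition}\label{class}
Let $V\in\GG$ and $0\in\partial\{V>0\}$.
\begin{description}
\item[(a)] If $\{V=0\}$ has no interior point with $s>0$, then $V=ms+\frac12\Sigma y\cdot y$ for $s\ge0$, with $\Sigma\ge0$ and $m=-H(\Sigma)\ge0$.
\item[(b)] Otherwise, some limit of $V^r$ as $r\to0$ is a half-space solution.
\item[(c)] Suppose that, for arbitrarily large $R$, $V^R(\frac12,\cdot)$ vanishes on a ball of radius $\frac14$ inside the unit ball. Then $V$ is a half-space solution.
\end{description}
\end{proposition}
\begin{proof}
(a) The zero set is convex, so it has measure zero in $\{s>0\}$. By \eqref{c11} and (E1), $V$ solves the equation there, and is therefore a polynomial. Its form follows from $V\ge0$, $V(0)=0$ and Lemma \ref{convex}.

(b) By monotonicity, $V$ vanishes on $(-\infty,s_1]\times O$ for some $s_1>0$ and some ball $O$. By convexity and $V(0)=0$, we have $V^r(s,y)=0$ if $r\le1$, $y\in O$ and $rs\le s_1$. So any limit $V_1$ of $V^r$ vanishes on $\R\times O$, and does not depend on $s$. Its zero set in $\R^d$ is convex and has interior. By \eqref{globnd}, $0$ lies on the boundary of this set.

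Let $\mathcal C$ be the closed tangent cone of this set at $0$, and let $\mathcal F$ be the set of limits of $V_1^r$ as $r\to0$. Each $U\in\mathcal F$ vanishes on $\mathcal C$. By \eqref{globnd}, every point outside $\mathcal C$ lies in $\overline{\{U>0\}}$. The convex set $\{U=0\}$ is the closure of its interior, so it equals $\mathcal C$. Lemma \ref{cone} now applies.

(c) The convex set $\{V=0\}$ contains points $(R^2/2,Ry)$ with $|y|\le1$ and $R\to\infty$. So $(1,0)$ is a recession direction of this set, and $V$ is nonincreasing in $s$. By Lemma \ref{convex}, $V$ does not depend on $s$. The recession cone $\mathcal C$ of its zero set in $\R^d$ contains a ball. As in (b), all limits of $V^R$ as $R\to\infty$ have zero set $\mathcal C$. By Lemma \ref{cone}, $\mathcal C$ is a half-space. The zero set of $V$ contains $\mathcal C$ and has $0$ on its boundary, so it equals $\mathcal C$.
\end{proof}

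\end{document}
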